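\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Kx}{K(\bm{x})}
\newcommand{\case}[1]{\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip}

\title[Twisted Symmetric Group Actions: A Short Proof]
{Twisted Symmetric Group Actions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract.
Fix a field $K$ and a non-zero element $a\in K$. In the twisted action of $S_n$ on
$K(x_1,\ldots,x_n)$, an even permutation $\sigma$ sends $x_i$ to $x_{\sigma(i)}$ and an
odd one sends it to $a/x_{\sigma(i)}$. Hoshi and Kang showed that the fixed field is
rational for $n=3,4,5$. We give a short, self-contained proof which needs no computer,
treats all characteristics at once, and extends to all odd $n$.
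Theorem. If $n=4$, or if $n\geq 3$ is odd, then $K(x_1,\ldots,x_n)^{S_n}$ is purely
transcendental over $K$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec-intro}

Fix a field $K$, a non-zero element $a\in K$, and independent variables
$x_1,\ldots,x_n$. Write $\Kx=K(x_1,\ldots,x_n)$. The \emph{twisted action} of the
symmetric group $S_n$ on $\Kx$ is the action by $K$-automorphisms given by
\begin{align}
\sigma(x_i)=
\begin{cases}
x_{\sigma(i)} & \text{for $\sigma$ even},\\
a/x_{\sigma(i)} & \text{for $\sigma$ odd}.
\end{cases}\label{action}
\end{align}
The symbol $\Kx^{S_n}$ will always refer to this action. The problem is to decide whether
this field is rational, that is, purely transcendental, over $K$. The first general
result concerns the case of a square.

\begin{theorem}[Hajja and Kang {\cite[Theorem 3.5]{HK2}}]\label{thHK}
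If $a$ is a square in $K$, then $\Kx^{S_n}$ is rational over $K$ for every $n$.
\end{theorem}

For arbitrary $a$, Hoshi and Kang \cite[Theorem 1.2]{HoK} established rationality when
$n=3,4,5$ and left $n\geq 6$ open. The aim of this note is a simpler proof of their
theorem. Our argument for $n=5$ applies unchanged to larger odd $n$, so we prove the
following statement, without using Theorem \ref{thHK}.

\begin{theorem}\label{thmain}
Suppose that $n=4$ or that $n\geq 3$ is odd. Then, for every field $K$ and every non-zero
$a\in K$, the fixed field $\Kx^{S_n}$ of the action \eqref{action} is rational over $K$.
\end{theorem}

The cases of odd $n\geq 7$ appear to be new. Our method does not settle even $n\geq 6$.

The proof in \cite{HoK} starts from explicit invariants of the alternating group $A_n$,
built on formulae of Masuda \cite{Mas} for $n=3,4$ and of Maeda \cite{Mae} for $n=5$.
The action of a transposition on these invariants is worked out, by computer algebra when
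$n=5$, and the variables are changed until a theorem of Kang \cite[Theorem 2.4]{Ka}
applies. Characteristic $2$ needs separate formulae when $n=4,5$. The same paper gives
further proofs for $n=3,4$, each under a restriction on the characteristic.

In Section \ref{se2} we reduce all the cases to one norm equation that is linear in one
of its unknowns (Lemma \ref{lemnorm}, a variant of Kang's theorem). For $n=3$ and $n=4$
the reduction goes through a single lemma on cubics. When $n=4$ we first pass to the
invariants of the Klein four-group and split off one variable, as Hoshi and Kang do, but we
obtain these invariants from M\"obius transformations instead of by elimination.
For odd $n\geq 5$ we never compute the twisted action on invariants. We show instead that,
on the $A_n$-invariants of degree zero, it is conjugate to the ordinary action
(Lemma \ref{lemconj}). This combines the no-name lemma (compare \cite[Theorem 1]{HK1})
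with the splitting of the conic over the field of cross-ratios in odd degree, an idea found
in the work of Tsunogai \cite{Ts} and Reichstein \cite{Re}.

For the ordinary action we use the generators with which Scavia, Tschinkel and Zhang
\cite{STZ} recently solved Noether's problem for $A_n$. They take the place of Maeda's
formulae. Section \ref{se3} proves in full what we need from their work. Apart from
linear algebra, Galois theory and cross-ratios, the only fact we assume is that a curve of
genus zero with a divisor of degree one is a projective line.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thmain}}\label{se2}

We begin with two lemmas.

\begin{lemma}\label{lemnorm}
Let $E/k$ be a field extension of transcendence degree two, and let
$\tau:f\mapsto\bar f$ be a $k$-automorphism of $E$ of order two. Suppose that
$E=k(y,\bar y,z)$, where $\bar y\neq y$ and both $y+\bar y$ and $z\bar z$ lie in
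$k+k\,y\bar y$. Then $E^{\langle\tau\rangle}$ is rational over $k$.
\end{lemma}

\begin{proof}
Put $w=y\bar y$ and write $y+\bar y=\alpha+\alpha'w$, $z\bar z=\delta+\delta'w$ with
$\alpha,\alpha',\delta,\delta'\in k$. Neither $y$ nor $\bar y$ lies in $k$. Hence
$\bar y=(\alpha-y)/(1-\alpha'y)\in k(y)$, and so $z$ is transcendental over $k(y)$.
The elements
\[
\xi=\frac{y\bar z-\bar yz}{y-\bar y},\qquad \eta=\frac{z-\bar z}{y-\bar y}
\]
are fixed by $\tau$, and $z=\xi+\eta y$. Since $y$ is quadratic over $k(w,\xi,\eta)$ and
generates $E$ over it, $E^{\langle\tau\rangle}=k(w,\xi,\eta)$. Expanding
$z\bar z=(\xi+\eta y)(\xi+\eta\bar y)$ gives
\[
(\eta^2+\alpha'\xi\eta-\delta')\,w=\delta-\xi^2-\alpha\xi\eta .
\]
As $\bar z\in k(y)z^{-1}$, the factor in front of $w$ is a Laurent polynomial in $z$ over
$k(y)$. Its coefficient of $z^2$ is $(1-\alpha'\bar y)/(y-\bar y)^2\neq 0$. Therefore
$w\in k(\xi,\eta)$, and $E^{\langle\tau\rangle}=k(\xi,\eta)$.
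\end{proof}

\begin{lemma}\label{lemcubic}
Let $E=F(l_1,l_2,l_3,z)$ have transcendence degree three over a field $F$. Let $S_3$ act
on $E$ over $F$ so that $\sigma(l_i)=l_{\sigma(i)}$ and $A_3$ fixes $z$. Write $\bar f$
for the image of $f$ under $(12)$, and $e_1,e_2,e_3$ for the elementary symmetric
functions of the $l_i$. Suppose that
\[
e_2=\varepsilon(e_1-\varepsilon)\ \text{ for some }\varepsilon\in F,
\qquad z\bar z\in F(e_1)+F(e_1)\,e_3^{-1}.
\]
Then $E^{S_3}$ is rational over $F$.
\end{lemma}

\begin{proof}
Counting transcendence degrees shows that $e_1,e_3,z$ are algebraically independent over
$F$ and that the $l_i$ are distinct. Put $k=F(e_1)$ and $d=l_1^2l_2+l_2^2l_3+l_3^2l_1$.
Then $d-\bar d=(l_1-l_2)(l_1-l_3)(l_2-l_3)\neq 0$, so $E^{A_3}=k(e_3,d,z)$.
The quadratic resolvent of a cubic is given by the classical formulae
\[
d+\bar d=e_1e_2-3e_3,\qquad d\bar d=e_2^3+e_1^3e_3-6e_1e_2e_3+9e_3^2 .
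\]
For $y=(d-\varepsilon e_2)/e_3$, these and the relation
$e_2-\varepsilon e_1+\varepsilon^2=0$ give
\[
y+\bar y=-3+\frac{(e_1-2\varepsilon)e_2}{e_3},\qquad
y\bar y=9+\frac{e_1^3-6e_1e_2+3\varepsilon e_2}{e_3}.
\]
The last numerator is a monic cubic polynomial in $e_1$, so it is non-zero. Hence
$k+k\,e_3^{-1}=k+k\,y\bar y$ and $E^{A_3}=k(y,\bar y,z)$. By Lemma \ref{lemnorm},
$E^{S_3}$ is rational over $k$, and therefore over $F$.
\end{proof}

We now fix some notation. Let $\iota$ be the $K$-automorphism $x_i\mapsto a/x_i$ of $\Kx$,
and let $\theta$ be the ordinary transposition of $x_1$ and $x_2$. In \eqref{action} the
group $A_n$ acts by ordinary permutations, and $(12)$ acts as $\tau=\theta\iota$.

Let $K_0=K(x_2/x_1,\ldots,x_n/x_1)$ be the field of homogeneous functions of degree zero,
and let $s_j$ be the $j$-th elementary symmetric function of the $x_i$. Then
$\tau(s_j)=a^js_{n-j}/s_n$. So if $n=2m+1$, the symmetric function $z=s_{m+1}/s_m$, which
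has degree one, satisfies
\begin{align}
\Kx=K_0(z),\qquad z\,\tau(z)=a.\label{eqz}
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\case{Proof of Theorem \ref{thmain} when $n=3$}

The twisted action permutes the elements
\[
l_1=\frac{x_2}{x_2-x_3},\qquad l_2=\frac{x_3}{x_3-x_1},\qquad l_3=\frac{x_1}{x_1-x_2}
\]
in the natural way. The quotients $(l_i-1)/l_i$ are $x_3/x_2$, $x_1/x_3$, $x_2/x_1$.
They generate $K_0$, and the fact that their product is $1$ reads $e_2=e_1-1$.
In view of \eqref{eqz}, Lemma \ref{lemcubic} applies with $F=K$ and $\varepsilon=1$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\case{Proof of Theorem \ref{thmain} when $n=4$}

Step 1. Let $V_4=\{1,\rho_1,\rho_2,\rho_3\}$, where $\rho_i$ is the double transposition
that exchanges $i$ and $4$. Since $V_4$ preserves the cross-ratio of $x_1,\ldots,x_4$,
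there is a unique M\"obius transformation $\phi_i$ over $\Kx$ with
$\phi_i(x_j)=x_{\rho_i(j)}$ for all $j$. By uniqueness, $\{1,\phi_1,\phi_2,\phi_3\}$ is a
Klein four-group. Put $g_i=\phi_i(0)$.

If $g_1$ were $0$ or $\infty$, then $\phi_1$, which exchanges $x_1$ and $x_4$, would be
defined over $K(x_1,x_4)$. This is impossible because $\phi_1(x_2)=x_3$. The same holds
for $g_2$ and $g_3$, so the orbit $\{0,g_1,g_2,g_3\}$ consists of four distinct elements of
$\Kx$. Now $\phi_1$ sends $0,g_1,g_2$ to $g_1,0,g_3$. Hence
\begin{align}
\phi_1(t)=\frac{g_2g_3\,(g_1-t)}{g_2g_3-(g_2+g_3-g_1)\,t},\label{eqphi}
\end{align}
and similarly for $\phi_2,\phi_3$. As $x_i=\phi_i(x_4)$, we get
$\Kx=K(g_1,g_2,g_3,x_4)$. In particular these four generators are algebraically
independent.

An ordinary permutation $\sigma$, applied to the coefficients of $\phi_i$, yields the
transformation attached to $\sigma\rho_i\sigma^{-1}$. So $V_4$ fixes the $g_i$, and the
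ordinary permutations of $x_1,x_2,x_3$ permute them naturally. Applying $\iota$ to the
coefficients of $\phi_i$ yields $t\mapsto a/\phi_i(a/t)$. Thus
\begin{align}
\iota(g_1)=\frac{a}{\phi_1(\infty)}=\frac{a(g_2+g_3-g_1)}{g_2g_3},\label{eqiota}
\end{align}
and similarly for $g_2,g_3$. (The invariants $S,T,U$ of \cite{HoK} are the
$1/\phi_i(\infty)$.)

Over $K(g_1,g_2,g_3)$, the product $s_4=x_4\,\phi_1(x_4)\phi_2(x_4)\phi_3(x_4)$ is a
rational function of $x_4$ of degree at most four. It is not constant, since it vanishes at
$x_4=0$. Therefore
\[
\Kx^{V_4}=K(g_1,g_2,g_3,s_4).
\]

\medskip
Step 2. Put $f=g_1+g_2+g_3$. By \eqref{eqiota}, $\tau(f)$ is symmetric in the $g_i$ and
homogeneous of degree $-1$, so $\tau(f)\neq f$. The element $N=s_4/(s_4-a^2)$ satisfies
$\tau(N)=1-N$. Hence $v=Nf+(1-N)\tau(f)$ is fixed by $S_4$, and
$\Kx^{V_4}=K(v)(g_1,g_2,g_3)$.

\medskip
Step 3. Put
\[
h_1=\frac{g_1}{g_2-g_3},\qquad h_2=\frac{g_2}{g_3-g_1},\qquad h_3=\frac{g_3}{g_1-g_2},
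\]
and let $r_1,r_2,r_3$ be the elementary symmetric functions of the $h_i$. Clearing
denominators and using \eqref{eqiota}, one finds
\begin{align}
r_2=-1,\qquad \iota(h_i)=-h_i,\qquad g_i\,\iota(g_i)=a\Bigl(1+\frac{h_i}{r_3}\Bigr).
\label{eqh}
\end{align}
Since $\theta$ sends $(h_1,h_2,h_3)$ to $(-h_2,-h_1,-h_3)$, the twisted action of
$S_3=S_4/V_4$ permutes the $h_i$ naturally. The equations $g_2=h_2(g_3-g_1)$ and
$g_3=h_3(g_1-g_2)$ are linear in $g_2/g_1$ and $g_3/g_1$, with determinant $1+h_2h_3$.
This is non-zero by the last identity in \eqref{eqh}. So
$K(h_1,h_2,h_3)=K(g_2/g_1,g_3/g_1)$.

The element $z=f/(g_1g_2g_3\,\tau(f))$ is symmetric in the $g_i$ and homogeneous of
degree $-1$. Hence $\Kx^{V_4}=K(v)(h_1,h_2,h_3,z)$, and \eqref{eqh} gives
\[
\frac{1}{z\,\tau(z)}=\prod_{i=1}^3 g_i\,\iota(g_i)
=a^3\Bigl(1+\frac{r_1}{r_3}+\frac{r_2+1}{r_3^2}\Bigr)=a^3\,\frac{r_1+r_3}{r_3}.
\]
Finally, put $l_i=1+h_i$. Then $e_1=r_1+3$, $e_2=2r_1+2$ and $e_3=r_1+r_3$, so that
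\[
e_2=2(e_1-2),\qquad z\,\tau(z)=a^{-3}\Bigl(1-\frac{e_1-3}{e_3}\Bigr).
\]
Lemma \ref{lemcubic} applies with $F=K(v)$ and $\varepsilon=2$. (It allows
$\varepsilon=0$, so characteristic $2$ is included.) \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\case{Proof of Theorem \ref{thmain} when $n\geq 5$ is odd}

The ordinary transposition $\theta$ is described by the following form of the result of
\cite{STZ}. It is proved in Section \ref{se3}.

\begin{theorem}[Scavia, Tschinkel and Zhang \cite{STZ}]\label{thSTZ}
For odd $n\geq 3$ we have $K_0^{A_n}=K(\beta,\gamma_1,\ldots,\gamma_{n-2})$, where
$\theta$ fixes every $\gamma_j$ and $\theta(\beta)=-1-\beta$.
\end{theorem}

The next lemma transfers this description to $\tau$.

\begin{lemma}\label{lemconj}
For odd $n\geq 5$ there is a $K$-automorphism $\Phi$ of $K_0^{A_n}$ such that
$\tau\Phi=\Phi\theta$.
\end{lemma}

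\begin{proof}
In this proof $S_n$ acts by ordinary permutations of the $x_i$. Let $t$ be a new variable,
fixed by $S_n$. Let $\lambda=\lambda(t)$ be the M\"obius transformation sending
$x_1,x_2,x_3$ to $0,\infty,1$. Then $L=K(\lambda(x_4),\ldots,\lambda(x_n))$ is the field
generated by all cross-ratios of $x_1,\ldots,x_n$, and $L(\lambda)$ is the field generated by
those of $x_1,\ldots,x_n,t$. Both fields are stable under $S_n$. The action on $L$ is
faithful: since $n\geq 5$, a non-trivial permutation moves some set of four variables, and
therefore moves their cross-ratio.

By Galois descent, $L(\lambda)^{S_n}$ is the function field of a curve of genus zero over
$L^{S_n}$, which becomes the $\lambda$-line over $L$. The $n$ points $t=x_i$ of this line
are permuted by $S_n$, so their sum is a divisor of odd degree on the curve. Adding a
multiple of a canonical divisor, which has degree $-2$, gives a divisor of degree one.
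So the curve is a projective line. In other words, there is $\mu\in PGL_2(L)$ such that
$u(t)=\mu(\lambda(t))$ is fixed by $S_n$.

Consider the field generated by the cross-ratios of $x_1,\ldots,x_n,0,\infty$. Taking
$0,\infty,x_1$ as reference points shows that it is $K_0$. Taking $x_1,x_2,x_3$ shows that
it is $L(\lambda(0),\lambda(\infty))$. A count of transcendence degrees shows that
$\lambda(0)$ and $\lambda(\infty)$ are algebraically independent over $L$. By the
invariance of cross-ratios under $t\mapsto a/t$, the automorphism $\iota$ is the identity
on $L$ and exchanges $\lambda(0)$ and $\lambda(\infty)$.

Put $p=u(0)$ and $q=u(\infty)$. Then $K_0=L(p,q)$, the elements $p,q$ are fixed by $S_n$,
and $\iota$ exchanges them. Hence $K_0^{A_n}=L^{A_n}(p,q)$. The involutions $\theta$ and
$\tau$ agree on $L^{A_n}$, while $\theta$ fixes $p,q$ and $\tau$ exchanges them.
By faithfulness there is $\ell\in L^{A_n}$ with $\theta(\ell)\neq\ell$. Define $\Phi$ to
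be the identity on $L^{A_n}$, with
\[
\Phi(p)=p+q,\qquad \Phi(q)=\ell p+\theta(\ell)q .
\]
This linear substitution is invertible, and $\tau$ fixes $\Phi(p)$ and $\Phi(q)$.
Thus $\tau\Phi=\Phi\theta$.
\end{proof}

To finish the proof of Theorem \ref{thmain}, put $y=\Phi(\beta)$ and
$k=K(\Phi(\gamma_1),\ldots,\Phi(\gamma_{n-2}))$. By Theorem \ref{thSTZ},
Lemma \ref{lemconj} and \eqref{eqz}, the field $k$ is rational over $K$ and fixed
elementwise by $\tau$, and
\[
\Kx^{A_n}=k(y,z),\qquad y+\tau(y)=-1,\qquad z\,\tau(z)=a .
\]
Here $y,z$ are algebraically independent over $k$, and in particular $\tau(y)\neq y$.
By Lemma \ref{lemnorm}, $\Kx^{S_n}$ is rational over $k$, and hence over $K$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The ordinary action: proof of Theorem \ref{thSTZ}}\label{se3}

The construction and the argument in this section are those of \cite{STZ}. The one real
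change is in Step 2, where we recover the symmetric functions from a Gram matrix rather
than by solving a linear matrix equation. Throughout, $n=2m+1$ and permutations act in
the ordinary way.

\medskip
Step 1. Let $X=\mathrm{diag}(x_1,\ldots,x_n)$, let $e$ be the column vector of $n$ ones,
and put $J=ee^T$. Let $M$ be the matrix with zero diagonal and with $M_{ij}=x_i/(x_i-x_j)$
for $i\neq j$. Then
\begin{align}
M+M^T=J-I,\qquad MX\text{ is alternating},\qquad XM^T=-MX.\label{eqM}
\end{align}
The principal minors of odd order of $MX$ vanish, and hence so do those of $M$. Therefore
\[
P(t):=\det(tI-M)=t^n+c_1t^{n-2}+\cdots+c_mt .
\]
Put $b_j=e^TM^jXe$ for $j\geq 0$, and
\[
F=K(c_1,\ldots,c_m,b_0,b_2,\ldots,b_{2m}).
\]
A permutation of the variables conjugates $M$ and $X$ by a permutation matrix, so
$F\subseteq K(s_1,\ldots,s_n)$.

By \eqref{eqM}, $b_{2j+1}=(-1)^je^TM^j(MX)(M^T)^je=0$. So every $b_j$ lies in $F$, by the
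Cayley--Hamilton theorem. Every $e^TM^je$ lies in $F$ as well, because
\[
P(t)\Bigl(1+\sum_{j\geq 0}\frac{e^TM^je}{t^{j+1}}\Bigr)=\det(tI-M+J)
=\det\bigl((t+1)I+M^T\bigr)=P(t+1).
\]

\medskip
Step 2. We show that $F=K(s_1,\ldots,s_n)$. By Step 1, the $F$-vector space
\[
W=\{\,v\in\Kx^n : e^TM^jv\in F\text{ for all }j\geq 0\,\}
\]
contains $e$ and $Xe$. It is stable under $M$ and $J$, hence under $M^T=J-I-M$.
So it contains $v_j=(M^T)^je$ and $Xv_j=(-M)^jXe$. Let $R$ be the matrix with columns
$v_0,\ldots,v_{n-1}$. Since $v_j^T=e^TM^j$, the matrices $R^TR$ and $R^TXR$ have entries
in $F$.

The matrix $R$ is invertible. Indeed, the entries of $M$ are rational functions of the
ratios $x_{i+1}/x_i$, regular at the point where all these ratios vanish. At that point
$M^T$ has ones below the diagonal and zeros elsewhere, so $R$ is lower triangular with
ones on the diagonal.

It follows that $R^{-1}XR=(R^TR)^{-1}(R^TXR)$ has entries in $F$. Its characteristic
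polynomial is $\prod_i(t-x_i)$, and so $F=K(s_1,\ldots,s_n)$. In particular the $n$
generators of $F$ are algebraically independent.

\medskip
Step 3. In this step we work over
$\Lambda=\mathbb{Z}[x_1,\ldots,x_n,\prod_{i<j}(x_i-x_j)^{-1}]$. The matrix $S=M-M^T$ is
alternating of odd order, so $\det S=0$. Also $I+2M=S+J$. Let $\pi$ be the Pfaffian of
$\left(\begin{smallmatrix}0&e^T\\-e&S\end{smallmatrix}\right)$. Then
\[
1+4c_1+\cdots+4^mc_m=\det(S+J)
=\det\begin{pmatrix}1&e^T\\-e&S\end{pmatrix}=\det S+\pi^2=\pi^2 .
\]
Since $\Lambda/2\Lambda$ is a domain, $\pi=1+2\beta$ for some $\beta\in\Lambda$, and
\begin{align}
\beta^2+\beta=c_1+4c_2+\cdots+4^{m-1}c_m.\label{eqbeta}
\end{align}
A permutation multiplies $\pi$ by its sign. So $A_n$ fixes $\beta$, and
$\theta(\beta)=-1-\beta$.

\medskip
Step 4. These identities remain true when $\Lambda$ is mapped to $\Kx$. There
$\beta\notin K$, by \eqref{eqbeta} and the independence of the $c_j$. Hence
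$\theta(\beta)\neq\beta$, and $\Kx^{A_n}=F(\beta)$. Eliminating $c_1$ by \eqref{eqbeta},
we obtain
\[
\Kx^{A_n}=K(\beta,c_2,\ldots,c_m,b_2/b_0,\ldots,b_{2m}/b_0)(b_0).
\]
The $n-1$ generators in the first bracket have degree zero, while $b_0=s_1$ is
transcendental over $K_0$. So these $n-1$ elements generate $K_0^{A_n}$. All of them
except $\beta$ are symmetric, and we take those as $\gamma_1,\ldots,\gamma_{n-2}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
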